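\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\tbox}{\widetilde{\square}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathbb{S}^2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Massive Einstein-Vlasov system]{A short proof of the global stability of the Minkowski spacetime for the Einstein-Vlasov system}
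\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's theorem that the Minkowski spacetime is globally stable, in wave coordinates, for the massive Einstein-Vlasov system. The distribution function need not have compact support, and the metric may decay like $r^{-1+}$. The proof stays in physical space. For the metric it uses two weighted energies and one transport equation. For the matter it uses no energy estimate: the energy-momentum tensor is a push-forward under the geodesic flow, and its derivatives are moved onto the initial data by integration by parts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A self-gravitating gas of collisionless particles of unit mass is described by a Lorentzian metric $g$ and a function $f\geq 0$ on the future mass shell $\{g^{\mu\nu}p_\mu p_\nu=-1\}$. We parametrize the mass shell by $(t,x)$ and $p=(p_1,p_2,p_3)$, and write $|g|=|\det g|$. The Einstein-Vlasov system requires that $f$ be constant along the geodesic flow and that
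\begin{equation}\label{EV}
\mathrm{Ric}_{\mu\nu}-\tfrac12 R\,g_{\mu\nu}=T_{\mu\nu}(f):=\int_{\R^3}f\,p_\mu p_\nu\,\frac{dp}{\sqrt{|g|}\,p^0}.
\end{equation}
The Minkowski metric $\eta=\mathrm{diag}(-1,1,1,1)$ with $f=0$ is a solution. Wang \cite{W} proved that it is globally stable for data with no support restriction on $f$ and no Schwarzschild leading term in $g$. Our purpose is to prove this theorem by a much shorter and more elementary argument.

\subsection{The equations in wave coordinates}

Our unknown is the metric density of Landau-Lifshitz \cite{LL},
\[
\g^{\mu\nu}:=\sqrt{|g|}\,g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu}.
\]
For small $h$, the metric $g$ is a smooth function of $h$. The wave coordinate condition $\square_g x^\nu=0$ is the linear equation
\begin{equation}\label{gauge}
\p_\mu h^{\mu\nu}=0 .
\end{equation}
Under this condition, $2\mathrm{Ric}_{\alpha\beta}+g^{\mu\nu}\p_\mu\p_\nu g_{\alpha\beta}$ is a linear combination of contractions of $g^{-1}\otimes g^{-1}\otimes\p g\otimes\p g$, see e.g.\ \cite{LR}. Since $d\g^{\mu\nu}=\sqrt{|g|}(\frac12g^{\mu\nu}g^{\alpha\beta}-g^{\mu\alpha}g^{\nu\beta})dg_{\alpha\beta}$, the chain rule turns \eqref{EV} into
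\begin{equation}\label{wave}
\tbox h=Q(\p h,\p h)+G(h)(\p h,\p h)+\T,\qquad \tbox:=\g^{\alpha\beta}\p_\alpha\p_\beta,\qquad \T^{\mu\nu}:=2|g|T^{\mu\nu}(f).
\end{equation}
Here $Q$ is a linear combination of contractions formed with $\eta$, and $G$ is smooth with $G(0)=0$. We will not need the coefficients of $Q$.

Call $\sigma(h,p)$ a \emph{symbol of order $a$} if $|\p_h^j\p_p^k\sigma|\leq C_{jk}(1+|p|)^{a-k}$ for small $h$. Solving the mass shell relation gives $p_0=-\mathcal H(h,p)$, where $\mathcal H$ is a symbol of order one and $\mathcal H(0,p)=\sqrt{1+|p|^2}$. The function $f$ is constant along the Hamiltonian flow
\begin{equation}\label{ham}
\dot X=\p_p\mathcal H,\qquad \dot P=-\p_h\mathcal H\cdot\p_x h ,
\end{equation}
and $\T=\int\psi(h,p)f\,dp$ for a symbol $\psi$ of order one.

By \emph{initial data} we mean $(g,\p_tg,f)|_{t=0}$ satisfying the constraint equations and \eqref{gauge}, with $g\to\eta$ at infinity. These are geometric data $(\bar g,k,f_0)$ on $\R^3$, completed by a lapse and a shift. Higher time derivatives at $t=0$ are computed from the equations.

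\subsection{Previous results}

In vacuum, the stability of the Minkowski spacetime is due to Christodoulou-Klainerman \cite{CK}, and Lindblad-Rodnianski \cite{LR} proved it in wave coordinates. Arbitrarily slow polynomial decay of vacuum data has been reached by Shen \cite{Sh} and, in wave coordinates, by LeFloch-Ma \cite{LM2}; see also Luk-Oh-Warnick \cite{LOW}. Slowly decaying data for the Einstein-Klein-Gordon system were treated by Ionescu-Pausader \cite{IP} and LeFloch-Ma \cite{LM1}.

For massive Vlasov matter, Lindblad-Taylor \cite{LT} assume that $f_0$ has compact support, and Fajman-Joudioux-Smulevici \cite{FJS} assume that the data are Schwarzschild outside a ball. The massless case is treated in \cite{BFJST}. Wang \cite{W} removed both restrictions by extending the Fourier method of \cite{IP}. His proof uses a double Hodge decomposition, modified profiles, normal forms, paralinearization, two families of vector fields on phase space, and $Z$-norm estimates, part of which are quoted from \cite{IP}. We know of no other proof for this class of data. None of these tools is used below.

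\subsection{The main result}

\begin{theorem}\label{main}
Let $\gamma=10^{-4}$ and $\delta=21\gamma$. Suppose that the initial data satisfy
\begin{equation}\label{data}
\sum_{|\alpha|\leq 20}\big\|(1+|x|)^{|\alpha|-\frac12-\gamma}\p_{t,x}^\alpha(g-\eta)|_{t=0}\big\|_{L^2_x}+\sum_{|\alpha|\leq 20}\big\|(1+|x|+|p|)^{10^5}\p_{x,p}^\alpha f_0\big\|_{L^2_{x,p}}\leq\epsilon_0 .
\end{equation}
If $\epsilon_0$ is small enough, the Einstein-Vlasov system has a unique solution in wave coordinates on $[0,\infty)\times\R^3$ with these data. It is future causally geodesically complete, and
\[
|g-\eta|\lesssim\epsilon_0(1+t+|x|)^{-\frac12+\delta},\qquad |\p g|\lesssim\epsilon_0(1+t+|x|)^{-1+\delta},\qquad |T(f)|\lesssim\epsilon_0(1+t)^{-3}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{W}, which we now state. Let $\Gamma$ range over the \emph{homogeneous} vector fields
\[
S=t\p_t+x^i\p_i,\qquad L_i=t\p_i+x^i\p_t,\qquad\Omega_{ij}=x^i\p_j-x^j\p_i .
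\]
Let $\|\phi\|_{E_l}$ be the $L^2$ norm of $\widehat\phi(\xi)$ with the weight $|\xi|^{-1/2+10^{-22}}$ for $|\xi|\leq1$ and $|\xi|^l$ for $|\xi|\geq1$.

\begin{corollary}[Wang]\label{cor}
The conclusions of Theorem \ref{main} hold, with $\epsilon_0=C\epsilon_*^{1/2}$, if $\epsilon_*$ is small enough and
\begin{multline*}
\sum_{|\alpha|+l\leq200}\big\|(\p_t+i|\nabla|)\Gamma^\alpha(g-\eta)|_{t=0}\big\|_{E_l}\\
+\sum_{|\alpha|\leq200}\iint\big(1+|x|+|p|^{10^{20}}\big)^{4\cdot10^5}|\p_{x,p}^\alpha f_0|^2\,dx\,dp\leq\epsilon_* .
\end{multline*}
\end{corollary}

The method of \cite{W} also yields sharper decay and modified scattering for the metric. These are not part of the theorem, and we do not pursue them.

\subsection{Main ideas of the proof}

\subsubsection{The metric part}

We split spacetime along $|r-t|=(1+t)^{1/10}$. Outside this thin wave zone, the Klainerman-Sobolev inequality makes every nonlinear term integrable in time. In particular, an energy whose weight is supported in the exterior region stays \emph{bounded}. By \eqref{gauge}, the one dangerous coefficient of $\tbox$ then loses exactly the factor $t^\gamma$ dictated by the data, at every order of differentiation. We absorb this loss by letting the unweighted energy grow by $t^\gamma$ for each translation and by $t^{2\gamma}$ for each homogeneous field.

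The weak null structure, and its treatment by transport along outgoing rays, come from \cite{LR,Li}. Commutation with Lie derivatives is used as in \cite{LT}, and the ghost weight is Alinhac's \cite{Al}. Hierarchies of growth rates appear in \cite{IP,LM1}. The vacuum paper \cite{LM2} also uses a displaced exterior region and integrates \eqref{gauge} across the cone, around a reference metric which we do not need.

\subsubsection{The Vlasov part}

We cut $f_0$ into pieces supported where $|(x,p)|\lesssim R$. Since $f_0$ decays fast, we may lose large powers of $R$. The wave zone is then harmless as long as the Jacobi fields grow polynomially there, and not exponentially. This is a first order statement. We derive it from the null structure found in \cite{FJS,BFJST} and from a Lagrangian form of an algebraic identity of Wang \cite[Lemma 2.1]{W}. The exponential growth that one faces without null structure is discussed in \cite{Bi}.

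In the variable $y=x/(1+t)$, the source $(1+t)^3\T$ is the push-forward of a multiple of $f_0$ under a submersion that is uniformly smooth in time. Its derivatives are bounded by integrating by parts in the initial point, which is the finite dimensional case of Malliavin's argument \cite{Ma}. This loses one derivative. We recover it, at the price of a factor $t^{1/2+\delta}$, by using a Hamiltonian vector field for one of the integrations by parts. Decay estimates by characteristics go back to \cite{BD,HRV}. That weak interior decay of the metric suffices, and that decay must be given up at top order, was observed in \cite{LT,FJS}.

\subsection{Notation}

We write $\langle a\rangle=1+|a|$, $\p=\p_{t,x}$, and
\[
r=|x|,\quad\omega=x/r,\quad q=r-t,\quad\tau=1+t+r,\quad\ell=\jt^{1/10},\quad\kappa=\tfrac12-\delta,\quad\hat p=p/\sqrt{1+|p|^2}.
\]
At $x=0$, $\omega$ is any fixed unit vector. Let $\lambda=dq=(-1,\omega)$. Then
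\begin{equation}\label{split}
\p_\mu=-\lambda_\mu\p_t+\pb_\mu,\qquad\pb_0=0,\quad\pb_i=\p_i+\omega_i\p_t .
\end{equation}
For a two-tensor $k$, we set $k(a,b)=k^{\mu\nu}a_\mu b_\nu$. In $\p k(a,b)$ the derivative is taken before the contraction. The spatial part of $k$, projected in both indices onto $\omega^\perp$, is denoted by $\Pi k$. The norm $\|\phi\|_{L^2(\Sp)}$ is that of $\omega\mapsto\phi(t,r\omega)$. Implicit constants are absolute. In particular they do not depend on $\epsilon_0$, or on the parameters $\epsilon,T,R$ introduced below.

\subsection{Organization}

\begin{itemize}
\item Section \ref{prel} sets up the bootstrap argument and deduces the main results from the later estimates.
\item Section \ref{fixed} collects the fixed time estimates for the metric.
\item Section \ref{energy} improves the bootstrap assumption.
\item Sections \ref{flow} and \ref{vlasov} estimate the geodesics and the source $\T$. They do not use section \ref{energy}.
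\end{itemize}

\section{Preliminary}\label{prel}

\subsection{Vector fields}

Let $Z$ range over the translations $\p_\mu$ and the homogeneous fields. For a word $I$ in these fields, $Z^I$ is their product, $|I|$ is the length, and
\[
d(I):=\#\{\text{translations in }I\}+2\,\#\{\text{homogeneous fields in }I\}.
\]
The commutator $[Z,\p_\mu]$ is a constant combination of translations. We use the classical inequalities
\begin{equation}\label{vf}
\jq^{k}|\p^k\phi|\lesssim\sum_{|I|\leq k}|Z^I\phi|,\qquad\tau|\pb\phi|\lesssim\sum_Z|Z\phi|,\qquad\tau\jq^{1/2}|\phi|\lesssim\sum_{|I|\leq2}\|Z^I\phi(t)\|_{L^2}.
\end{equation}
The last one is the Klainerman-Sobolev inequality, see \cite[Chapter 6]{Ho} and \cite{LR}.

On two-tensors, let $\mathcal L_Z$ be the Lie derivative if $Z\neq S$, and let $\mathcal L_S=S$ act on components. Let $h_I$ be the result of applying the word $I$ of these operators to $h$. As $\mathcal L_Z-Z$ is a constant matrix, $Z^Ih$ is a combination of components of the $h_J$ with $J$ a subword of $I$, and conversely. Each $h_I$ satisfies \eqref{gauge}.

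We apply to \eqref{wave} the operator $\mathcal L_Z$ if $Z\neq S$, and $S+2$ if $Z=S$. Since $Q$ is Poincar\'e invariant and $\p S=(S+1)\p$, the Leibniz rule gives
\begin{equation}\label{comm}
\tbox h_I=-\sum_{J\neq\emptyset}h_J^{\alpha\beta}\p_\alpha\p_\beta h_K+\sum Q(\p h_J,\p h_K)+G_I+\T_I .
\end{equation}
Such sums always run over the splittings of $I$ into complementary subwords $J,K$, so that $d(J)+d(K)=d(I)$. The terms $G_I$ and $\T_I$ are constant combinations of components of $Z^J[G(h)(\p h,\p h)]$ and of $Z^J\T$, with $J$ a subword of $I$.

\subsection{Null structure of the Einstein equations}

\begin{lemma}\label{null}
Let $k,k'$ be symmetric two-tensors satisfying \eqref{gauge}. Then
\begin{gather}
|\p k(\lambda,\cdot)|\lesssim|\pb k|,\label{good}\\
Q^{\mu\nu}(\p k,\p k')=b\,\lambda^\mu\lambda^\nu+O\big(|\p k||\pb k'|+|\pb k||\p k'|\big),\qquad|b|\lesssim|\Pi\p_tk||\Pi\p_tk'|.\label{weak}
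\end{gather}
\end{lemma}

\begin{proof}
By \eqref{split} and \eqref{gauge}, $\lambda_\mu\p_tk^{\mu\nu}=\pb_\mu k^{\mu\nu}$. Together with \eqref{split}, this gives \eqref{good}.

In $Q$ we may replace each $\p_\alpha$ by $-\lambda_\alpha\p_t$, up to the stated error. If the two factors $\lambda$ are contracted with each other, the term vanishes. If one of them is contracted with $\p_tk$ or $\p_tk'$, the term is an error by \eqref{good}. In the remaining terms both free indices are carried by $\lambda$, and the coefficient is a full contraction of $\p_tk\otimes\p_tk'$. Now $\eta_{\alpha\beta}$ is the projection onto $\omega^\perp$ minus $\frac12(\lambda_\alpha\underline\lambda_\beta+\underline\lambda_\alpha\lambda_\beta)$, where $\underline\lambda=(-1,-\omega)$. By \eqref{good} again, only $\Pi\p_tk$ and $\Pi\p_tk'$ contribute to the main term.
\end{proof}

\subsection{Bootstrap assumption}

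Let $\varphi_0(a)=2+\arctan a$ and $\varphi_1(a)=\max(a,0)^{1-2\gamma}$. For $j=0,1$, set $w_j=\varphi_j(q-\ell)$, $w_j'=\varphi_j'(q-\ell)$, and
\[
\E_j[\phi](t)^2:=\sup_{0\leq t'\leq t}\int_{\R^3}(w_j|\p\phi|^2)(t',x)\,dx+\int_0^t\int_{\R^3}w_j'|\pb\phi|^2\,dx\,dt' .
\]
Let $\delta_I:=\gamma(1+d(I))$. For $|I|\leq10$ we have $\gamma\leq\delta_I\leq\delta$, and $\delta_I=\delta$ when $I$ consists of ten homogeneous fields. With $\epsilon_0\leq\epsilon\ll1$, our bootstrap assumption is
\begin{equation}\label{BA}
\E_0[h_I](t)\leq\epsilon\jt^{\delta_I},\qquad\E_1[h_I](t)\leq\epsilon,\qquad|I|\leq10,\quad t\in[0,T].
\end{equation}
It is in force throughout sections \ref{fixed}--\ref{vlasov}. No bootstrap assumption is made on $f$.

\subsection{Bootstrap argument and proof of the main results}

We use the standard local theory in wave coordinates \cite{CB,Ri}, in the following form. Data satisfying \eqref{data} have a unique local solution, and \eqref{gauge} is propagated. The Sobolev regularity and the polynomial weights of the data persist, continuously in time. The solution continues as long as $\sup|h|$ is small and $\|\p h\|_{H^{10}}$ is bounded. (The Vlasov equation is linear in $f$, so the weighted $H^{10}$ norms of $f$ remain finite under this condition.) We commute only ten times; the additional derivatives in \eqref{data} make all computations below classical.

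\begin{proof}[Proof of Theorem \ref{main}]
By Sobolev embedding on dyadic annuli, \eqref{data} gives $|\p^\alpha(g-\eta)|\lesssim\epsilon_0\langle r\rangle^{-1+\gamma-|\alpha|}$ at $t=0$ for $|\alpha|\leq18$. The chain rule and \eqref{data} then yield
\begin{equation}\label{initial}
\|\langle r\rangle^{\frac12-\gamma}\p Z^Ih(0)\|_{L^2}+\|\langle r\rangle^{-1}Z^Ih(0)\|_{L^2}\lesssim\epsilon_0,\qquad|I|\leq10 .
\end{equation}
Take $\epsilon=C_0\epsilon_0$ with $C_0$ a large constant. Then \eqref{BA} holds for some $T>0$. Proposition \ref{improve} improves $\epsilon$ to $C(\epsilon_0+\epsilon^2)\leq\epsilon/2$, and Lemma \ref{decay} keeps $h$ small. By continuity, the solution is global and \eqref{BA} holds for all $T$. The decay rates follow from Lemma \ref{decay} and Proposition \ref{matter}.

By Lemma \ref{geo}, every future causal geodesic exists for all $t\geq0$ and has bounded momentum. The derivative $p^0$ of $t$ with respect to the affine parameter is thus bounded, so the affine parameter tends to infinity.
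\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check \eqref{data}. The bound on $f_0$ is clear. Let $\phi=\Gamma^\alpha(g-\eta)|_{t=0}$ with $|\alpha|\leq20$. Since $g$ is real and $\gamma>10^{-22}$, the hypothesis gives $\|\phi\|_{\dot H^{1/2+\gamma}}\lesssim\epsilon_*$. There is no additive constant in $\phi$: for $\alpha=0$ because $g\to\eta$, and for $\alpha\neq0$ because $|\phi|/r\lesssim\sum_{|\beta|<|\alpha|}|\p\Gamma^\beta(g-\eta)|\in L^2$. Hardy's inequality gives $\|r^{-1/2-\gamma}\phi\|_{L^2}\lesssim\epsilon_*$.

Off the light cone, each $\p_\mu$ is a combination of the fields $\Gamma$ with smooth coefficients homogeneous of degree $-1$. Hence $r^k|\p^k(g-\eta)|\lesssim\sum_{|\alpha|\leq k}|\Gamma^\alpha(g-\eta)|$ at $t=0$, which settles the region $r\geq1$. For $r\leq1$, the equations express all time derivatives through spatial derivatives of $g$, $\p_tg$ and $f_0$, and the hypothesis gives $\|\p g(0)\|_{H^{200}}\lesssim\epsilon_*$.
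\end{proof}

\section{Estimates at a fixed time}\label{fixed}

\subsection{Decay of the metric}

Set
\[
[h]_n:=\sum_{|I|\leq n}\Big(|\p Z^Ih|+\frac{|Z^Ih|}{\ell+|q|}\Big).
\]

\begin{lemma}\label{decay}
We have
\begin{gather}
\sum_{|I|\leq8}|\p Z^Ih|\lesssim\epsilon\jt^\delta\tau^{-1}\jq^{-1/2},\label{d1}\\
\sum_{|I|\leq8}\tau|Z^Ih|+\sum_{|I|\leq10}r\|Z^Ih\|_{L^2(\Sp)}\lesssim
\begin{cases}\epsilon\tau^\gamma&\text{if }q\geq\ell,\\ \epsilon\tau^\delta(\ell+|q|)^{1/2}&\text{everywhere},\end{cases}\label{d0}\\
[h]_8\lesssim\epsilon\tau^{-1+\delta}\jq^{-1/2},\qquad\big\|(w_0+w_1)^{1/2}\tau^{-2\delta}[h]_{10}\big\|_{L^2}\lesssim\epsilon.\label{lowhigh}
\end{gather}
In particular, $|Z^Ih|\lesssim\epsilon\tau^{-\kappa}$ for $|I|\leq8$.
\end{lemma}

\begin{proof}
Estimate \eqref{d1} follows from \eqref{vf} and \eqref{BA}. Let $|I|\leq10$. By \eqref{initial} and \eqref{BA}, $\langle r\rangle^{-1}Z^Ih(t)\in L^2$, so $\|Z^Ih\|_{L^2(\Sp)}\to0$ along a sequence $r\to\infty$. If $q\geq\ell$, we integrate from infinity and use the Cauchy-Schwarz inequality:
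\[
\|Z^Ih\|_{L^2(\Sp)}\leq\Big(\int_r^\infty(\rho-r)^{-1+2\gamma}\rho^{-2}\,d\rho\Big)^{1/2}\|w_1^{1/2}\p Z^Ih\|_{L^2}\lesssim\epsilon r^{-1+\gamma}.
\]
Here $r\approx\tau$, so Sobolev embedding on $\Sp$ completes the first case of \eqref{d0}. If $q<\ell$, we integrate inward from $q=\ell$, along a segment on which $\tau\approx\jt$. We use \eqref{d1} for the first sum, and the Cauchy-Schwarz inequality with $\E_0$ for the second.

The first bound in \eqref{lowhigh} is now clear. In the second, the terms $\p Z^Ih$ are controlled by \eqref{BA}. By \eqref{d0}, the other terms contribute at most $C\epsilon^2\int\jq^{-1-2\delta}dq$ to the square of the norm.
\end{proof}

\subsection{The nonlinearity}

The \emph{wave zone} is $\W:=\{10\leq t\leq T,\ |q|\leq\ell\}$, with time slices $\W_t$. Outside $\W$ we have $\ell\lesssim\jq$. In $\W$ we have $r\approx\tau\approx t$, and \eqref{d0} and \eqref{vf} give
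\begin{equation}\label{zone}
|Z^Ih|\lesssim\epsilon t^{-9/10}\quad(|I|\leq8),\qquad|\pb Z^Ih|\lesssim\epsilon t^{-19/10}\quad(|I|\leq7).
\end{equation}

\begin{lemma}\label{nonlin}
Let $|I|\leq10$. Outside $\W$ we have $|\tbox h_I-\T_I|\lesssim[h]_8[h]_{10}$. In $\W$ we have
\begin{equation}\label{structure}
\tbox h_I=-\sum_{J\neq\emptyset}h_J(\lambda,\lambda)\p_t^2h_K+b_I\,\lambda\otimes\lambda+\mathcal R_I+\T_I,
\end{equation}
where
\begin{equation}\label{rem}
|b_I|\lesssim\sum|\Pi\p_th_J||\Pi\p_th_K|,\qquad|\mathcal R_I|\lesssim\epsilon t^{-9/10}\sum_{|K|\leq|I|}|\pb h_K|+\epsilon t^{-9/5}[h]_{|I|}.
\end{equation}
\end{lemma}

\begin{proof}
Consider \eqref{comm}. When $J\neq\emptyset$, both $|J|$ and $|K|+1$ are at most $|I|$, and one of them is at most five. So \eqref{vf} gives
\[
\jq|h_J||\p^2h_K|+\tau|h_J||\pb\p h_K|\lesssim(\ell+|q|)[h]_8[h]_{|I|}.
\]
Likewise $|Q(\p h_J,\p h_K)|\lesssim[h]_8[h]_{|I|}$ and, since $G(0)=0$, $|G_I|\lesssim(\ell+|q|)[h]_8^2[h]_{|I|}$. The first claim follows.

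In $\W$, we use \eqref{weak} and
\[
h_J^{\alpha\beta}\p_\alpha\p_\beta h_K=h_J(\lambda,\lambda)\p_t^2h_K+O(|h_J||\pb\p h_K|).
\]
The last error and $G_I$ are $O(\epsilon\ell t^{-2+2\delta}[h]_{|I|})$ by the bounds above. In the errors $|\p h_J||\pb h_K|$ from \eqref{weak}, we apply \eqref{zone} to the factor with the shorter word.
\end{proof}

\subsection{The coefficient $h(\lambda,\lambda)$}

Let $\D_j(t):=\sum_{|I|\leq10}\|(w_j')^{1/2}\pb h_I(t)\|_{L^2}$. In $\W$ we have $w_0'\gtrsim\ell^{-2}$. With \eqref{BA} and the Cauchy-Schwarz inequality, this gives, for $10\leq t\leq T$ and $|I|\leq10$,
\begin{equation}\label{flux}
\|\pb h_I\|_{L^2(\W_t)}\lesssim\ell\D_0,\qquad\int_{t/2}^t\D_0\,dt'\lesssim\epsilon t^{1/2+\delta},\qquad\int_{t/2}^t\D_1\,dt'\lesssim\epsilon t^{1/2}.
\end{equation}

\begin{lemma}\label{LL}
In $\W$ we have
\begin{align}
|h_J(\lambda,\lambda)|&\lesssim\epsilon t^{-19/10},&&d(J)=1,\label{LL1}\\
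|h_J(\lambda,\lambda)|&\lesssim\epsilon t^{-1+\gamma},&&|J|\leq7,\label{LL2}\\
r\|h_J(\lambda,\lambda)\|_{L^2(\Sp)}&\lesssim\ell^{3/2}\D_0+t^{1/2+\gamma}\D_1,&&|J|\leq10.\label{LL3}
\end{align}
\end{lemma}

\begin{proof}
If $d(J)=1$, then $h_J=\p_\mu h$, and \eqref{LL1} follows from \eqref{good} and \eqref{zone}. In general, $\p_r\lambda=0$ and \eqref{good} give
\[
|h_J(\lambda,\lambda)|(t,r\omega)\lesssim\Big(\int_{t-\ell}^{t+\ell}+\int_{t+\ell}^\infty\Big)|\pb h_J|(t,\rho\omega)\,d\rho .
\]
For $|J|\leq7$, the first integral is $O(\epsilon t^{-9/5})$ by \eqref{zone}. In the second, the integrand is $O(\epsilon\rho^{-2+\gamma})$ by \eqref{vf} and \eqref{d0}. This proves \eqref{LL2}. For \eqref{LL3} we apply the Cauchy-Schwarz inequality to both integrals, using \eqref{flux} in the first and $\int_{t+\ell}^\infty(w_1'\rho^2)^{-1}d\rho\lesssim t^{-1+2\gamma}$ in the second.
\end{proof}

\section{Energy estimate for the metric part}\label{energy}

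The goal of this section is the following proposition. The bounds on $\T$ that we need are stated in Proposition \ref{matter}.

\begin{proposition}\label{improve}
Under the bootstrap assumption \eqref{BA}, for $|I|\leq10$ and $t\in[0,T]$,
\[
\jt^{-\delta_I}\E_0[h_I](t)+\E_1[h_I](t)\lesssim\epsilon_0+\epsilon^2 .
\]
\end{proposition}

\subsection{The energy inequality}

\begin{lemma}\label{eninq}
Let $\N_I:=|\tbox h_I|+|\p h||\pb h_I|+|\pb h||\p h_I|$. For $j=0,1$ and $|I|\leq10$,
\[
\E_j[h_I](t)\lesssim\epsilon_0+\int_0^t\|w_j^{1/2}\N_I\|_{L^2}\,dt' .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a component of $h_I$, and let $\mathcal J^\alpha=-\g^{\alpha\beta}\p_\beta\phi\,\p_t\phi+\frac12\delta^\alpha_0\,\g(d\phi,d\phi)$. By \eqref{gauge}, \eqref{split} and \eqref{good},
\[
\p_\alpha\mathcal J^\alpha=-\tbox\phi\,\p_t\phi+\tfrac12\p_th(d\phi,d\phi)=O(\N_I|\p\phi|).
\]
Moreover $\mathcal J^0\approx|\p\phi|^2$, and
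\[
\mathcal J^\alpha\p_\alpha w_j=-w_j'\Big(\tfrac12|\pb\phi|^2+\dot\ell\,\mathcal J^0+O(|h||\p\phi|^2)\Big).
\]
Where $q\geq-\ell$, \eqref{d0} gives $|h|\lesssim\epsilon\jt^{-9/10}\approx\epsilon\dot\ell$, so the error is absorbed by $\dot\ell\mathcal J^0$. Where $q<-\ell$, we have $w_1'=0$ and $w_0'|h|\lesssim\epsilon\jt^{-1+\delta}\ell^{-3/2}$, which is integrable in time. Integrating $\p_\alpha(w_j\mathcal J^\alpha)$ and using \eqref{initial}, we get
\[
\E_j[\phi]^2\lesssim\epsilon_0^2+\E_j[\phi]\int_0^t\|w_j^{1/2}\N_I\|_{L^2}\,dt'+\epsilon\,\E_j[\phi]^2 .\qedhere
\]
\end{proof}

\subsection{Decay of the angular components}

\begin{lemma}\label{angular}
For $|I|\leq5$ we have $|\Pi\p_th_I|\lesssim\epsilon t^{-1+\gamma d(I)}$ in $\W$.
\end{lemma}

\begin{proof}
Let $U=(\p_t-\p_r)(rh_I)$. By \eqref{zone},
\[
U=2r\p_th_I+O(\epsilon t^{-9/10}),\qquad\p_tU=2r\p_t^2h_I+O(\epsilon t^{-9/10}).
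\]
In polar coordinates, $r\tbox h_I=-(\p_t+\p_r)U+r^{-1}\Delta_{\Sp}h_I+rh^{\alpha\beta}\p_\alpha\p_\beta h_I$. Hence, by \eqref{split} and \eqref{zone},
\[
\mathbf LU=-r\tbox h_I+O(\epsilon t^{-3/2}),\qquad\mathbf L:=\big(1-\tfrac12h(\lambda,\lambda)\big)\p_t+\p_r .
\]
The projection $\Pi$ commutes with $\mathbf L$ and annihilates $\lambda\otimes\lambda$. By \eqref{rem}, \eqref{zone}, \eqref{lowhigh} and Proposition \ref{matter}, $r|\mathcal R_I|+r|\T_I|\lesssim\epsilon t^{-3/2}$. So \eqref{structure} gives
\[
|\mathbf L\Pi U|\lesssim\epsilon t^{-3/2}+t\sum_{J\neq\emptyset}|h_J(\lambda,\lambda)||\Pi\p_t^2h_K| .
\]

We argue by induction on $d(I)$. The terms with $d(J)=1$ are $O(\epsilon t^{-3/2})$ by \eqref{LL1} and \eqref{zone}. Terms with $d(J)\geq2$ occur only if $d(I)\geq2$. For them $\p_th_K=h_{K'}$ with $|K'|\leq5$ and $d(K')\leq d(I)-1$, so they are $O(\epsilon^2t^{-1+\gamma d(I)})$ by \eqref{LL2} and the induction hypothesis.

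Follow the integral curve of $\mathbf L$ backward until it meets $t=10$ or $|q|=\ell$. There $|U|\lesssim\epsilon$ by \eqref{d1}. Integrating along the curve gives $|\Pi U|\lesssim\epsilon t^{\gamma d(I)}$.
\end{proof}

\subsection{Proof of Proposition \ref{improve}}

Outside $\W$, Lemma \ref{nonlin} gives $\N_I\lesssim[h]_8[h]_{10}+|\T_I|$. By \eqref{lowhigh}, the $L^2$ norm of $(w_0+w_1)^{1/2}[h]_8[h]_{10}$ over this region is $O(\epsilon^2\jt^{-1+3\delta}\ell^{-1/2})$, which is integrable in time. Since $w_1$ vanishes in $\W$, Lemma \ref{eninq} and Proposition \ref{matter} give the bound for $\E_1$.

For $\E_0$, it remains to estimate $\N_I$ in $L^2(\W_t)$. We use \eqref{structure}.

$\bullet$\quad\emph{The remainder.} The last two terms in the definition of $\N_I$ obey the same bound as $\mathcal R_I$. By \eqref{flux} and \eqref{lowhigh}, all three have norm $O(\epsilon t^{-4/5}\D_0+\epsilon^2t^{-3/2})$.

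$\bullet$\quad\emph{The term $b_I$.} By symmetry we may assume $|J|\leq5$. Lemma \ref{angular} and \eqref{BA} give the bound $\epsilon t^{-1+\gamma d(J)}\cdot\epsilon t^{\delta_K}=\epsilon^2t^{-1+\delta_I}$.

$\bullet$\quad\emph{The terms $h_J(\lambda,\lambda)\p_t^2h_K$ with $1\leq|J|\leq7$.} By \eqref{BA}, $\|\p_t^2h_K\|_{L^2}\lesssim\epsilon t^{\delta_K+\gamma}$. We use \eqref{LL1} if $d(J)=1$. Otherwise we use \eqref{LL2} and $\delta_K+2\gamma\leq\delta_I$. In both cases the norm is $O(\epsilon^2t^{-1+\delta_I})$.

$\bullet$\quad\emph{The same terms with $|J|\geq8$.} Now $|K|\leq2$ and $\delta_K+6\gamma\leq\delta_I-\gamma$. By \eqref{vf},
\[
t\jq^{3/2}|\p^2h_K|\lesssim\sum_{|I'|\leq3}\|Z^{I'}\p h_K\|_{L^2}\lesssim\epsilon t^{\delta_I-\gamma}.
\]
As $\jq^{-3/2}\in L^2(dq)$, \eqref{LL3} bounds the norm by $\epsilon t^{-1+\delta_I-\gamma}(\ell^{3/2}\D_0+t^{1/2+\gamma}\D_1)$.

Together with Proposition \ref{matter}, these estimates give
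\[
\|\N_I\|_{L^2(\W_t)}\lesssim(\epsilon_0+\epsilon^2)t^{-1+\delta_I}+\epsilon t^{-4/5}\D_0+\epsilon t^{-1/2+\delta_I}\D_1 .
\]
We integrate over dyadic time intervals, using \eqref{flux} and $\delta_I\geq\gamma$. The result is $O((\epsilon_0+\epsilon^2)t^{\delta_I})$, and Lemma \ref{eninq} completes the proof.\qed

\section{Estimates for the geodesic flow}\label{flow}

\subsection{Causal geodesics}

Consider a future causal geodesic of mass $m\in\{0,1\}$, parametrized by $t$, with momentum $\mathbf p=(p_0,p)$. It is a trajectory of the Hamiltonian $\frac12(\g(\mathbf p,\mathbf p)+m\sqrt{|g|})$ at level zero. Let $\mathfrak p^\mu=\g^{\mu\nu}p_\nu$, so that $\mathfrak p^0\approx-p_0\approx m+|p|$. Hamilton's equations give
\begin{equation}\label{charges}
\dot x^\mu=\frac{\mathfrak p^\mu}{\mathfrak p^0},\qquad\frac{d}{dt}(Z^\mu p_\mu)=F_Z\quad(Z\neq S),\qquad F_Z(t,x,\mathbf p):=-\frac{h_Z(\mathbf p,\mathbf p)+mZ\sqrt{|g|}}{2\mathfrak p^0}.
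\end{equation}
We define $F_S$ by the same formula, so that $F_S=x^\mu F_{\p_\mu}$. Along the geodesic, set
\[
n:=\mathbf p/|p_0|,\qquad\vartheta:=|n-\lambda|^2+mp_0^{-2},\qquad\Theta:=\jt^{-9/8}+\vartheta\jt^{-1/8}\jq^{-9/8}.
\]

\begin{lemma}\label{geo}
Every future causal geodesic extends to all $t\in[0,T]$, and satisfies $|p_0(t)|\approx|p_0(0)|$ and $\int_0^T\Theta\,dt\lesssim1$. Along it, for $|I|\leq1$ and $|J|,|K|\leq2$,
\begin{align}
|Z^Jh|&\lesssim\epsilon\jt^{2/3}\Theta,\label{g0}\\
|\p h_I(n,\cdot)|+mp_0^{-2}|\p h_I|&\lesssim\epsilon\Theta,\label{g1}\\
|\p^2h(n,n)|+mp_0^{-2}|\p^2h|+|Z^Jh||\p Z^Kh|&\lesssim\epsilon\jt^{-2/3}\Theta.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
Write $n=(-1,\vec n)$. Then $|\vec n|^2+mp_0^{-2}=1+O(|h|)$ and $\dot x=\vec n+O(|h|)$. Hence, for almost every $t$,
\[
\vartheta=2(1-\vec n\cdot\omega)+O(|h|)=-2\dot q+O(|h|).
\]
Let $\chi$ be a bounded primitive of $\jq^{-9/8}$. Since $|h|\lesssim\jt^{-9/10}\jq^{1/2}$ by \eqref{d0},
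\[
-2\frac d{dt}\big(\jt^{-1/8}\chi(q)\big)=\vartheta\jt^{-1/8}\jq^{-9/8}+O(\jt^{-41/40}).
\]
This proves $\int\Theta\,dt\lesssim1$.

Estimate \eqref{g0} holds because $\kappa>\frac98-\frac23$. By \eqref{good}, \eqref{vf} and Lemma \ref{decay}, the left side of \eqref{g1} is bounded by a multiple of
\[
|\pb h_I|+\vartheta^{1/2}|\p h_I|\lesssim\epsilon\jt^{-1-\kappa}+\epsilon\vartheta^{1/2}\jt^{-5/8}\jq^{-9/16}.
\]
The last term is $\epsilon$ times the geometric mean of the two terms of $\Theta$. For \eqref{g2}, we use the identity $k(n,n)=k(\lambda,2n-\lambda)+k(n-\lambda,n-\lambda)$. It bounds the first two terms by a multiple of
\[
|\pb\p h|+\vartheta|\p^2h|\lesssim\epsilon\jt^{-2+\delta}+\epsilon\vartheta\jt^{-1+\delta}\jq^{-3/2}\lesssim\epsilon\jt^{-2/3}\Theta .
\]
The third term is $O(\epsilon\jt^{-19/10})$, which is also acceptable.

Finally, \eqref{charges} and \eqref{g1} give $|\dot p_0|\lesssim\epsilon\Theta|p_0|$. Thus $|p_0|$ changes by a bounded factor. Since $|\dot x|\lesssim1$, the geodesic extends to $[0,T]$.
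\end{proof}

\subsection{Self-similar variables}

From now on $m=1$. We fix $R\geq1$ and set $\Lambda:=R^{200}$. Let $(X,P)(t,z)$ solve \eqref{ham} with initial point $z\in\R^6$, $|z|\leq3R$. By Lemma \ref{geo}, $|P|\lesssim R$. Since $\dot X=\hat P+O(|h|)$, we have $|X|-t\leq3R+C\jt^{2/3}-cR^{-2}t$. For $t\gg R^6$ this is at most $-\frac c2R^{-2}t$. So the geodesic stays in the region
\begin{equation}\label{region}
\mathcal K_R:=\big\{\tau\leq CR\jt,\quad\tau\leq CR^6(1+\max(-q,0))\big\}.
\end{equation}

Let $s=\log\jt$ and $y=x/\jt$. The fields $\p_s=S+\p_t$ and $\p_y=\jt\p_x$ have affine coefficients. In $\mathcal K_R$, for $j\geq1$, \eqref{vf} therefore gives
\[
|\p_{s,y}^jh|\lesssim\sum_{1\leq i\leq j}\tau^i|\p^ih|\lesssim R^{6(j-1)}\tau\sum_{|I|<j}|\p Z^Ih|.
\]
By Lemma \ref{decay} and \eqref{BA}, it follows that
\begin{equation}\label{hs}
\|\mathbf 1_{\mathcal K_R}\p_{s,y}^jh\|_{L^\infty_y}\lesssim\epsilon R^{6j}e^{-\kappa s}\quad(0\leq j\leq9),\qquad\|\mathbf 1_{\mathcal K_R}\p_{s,y}^jh\|_{L^2_y}\lesssim\epsilon R^{6j}e^{-\kappa s}\quad(j=10,11).
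\end{equation}

Set $\Phi=(Y,V):=(X/\jt,\hat P)$. Then \eqref{ham} becomes
\begin{equation}\label{ode}
\p_s\Phi=(V-Y,0)+\F(s,\Phi),\qquad\F=(\F_1,\F_2):=\big(\p_p\mathcal H-\hat p,\ -(\p_p\hat p)\,\p_h\mathcal H\cdot\p_yh\big).
\end{equation}
The matrix $M:=(\p_p\hat p)^{-1}=\sqrt{1+|p|^2}\,(\mathrm{Id}+p\otimes p)$ is a symbol of order three. So $\p_V=M\p_p$ raises the order of a symbol by two.

Let $\sigma$ be one of $\F$, $M$, $\psi$, regarded as a function of $(s,y,V)$. It has the form $\sigma_0(h,p)+\sigma_1(h,p)\p_yh$, with symbols of order at most three. Each $k$-th derivative of $\sigma$ is thus a sum of terms
\begin{equation}\label{terms}
O(R^{3+2k})\prod_i\p_{s,y}^{j_i}h,\qquad j_i\geq0,\quad\sum_ij_i\leq k+1 .
\end{equation}
For $\sigma=\F$ the product is not empty, because $\sigma_0(0,p)=0$. By \eqref{hs}, along our geodesics,
\begin{equation}\label{sigma}
|\p^k_{s,y,V}\sigma|\lesssim R^{8k+9},\qquad|\p^k_{s,y,V}\F|\lesssim\epsilon R^{8k+9}e^{-\kappa s},\qquad k\leq8 .
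\end{equation}

\subsection{Jacobi fields}

\begin{lemma}\label{jacobi}
Every solution $\Phi'$ of the linearization of \eqref{ode} along $\Phi(\cdot,z)$ satisfies $|\Phi'(s)|\lesssim\Lambda|\Phi'(\tilde s)|$ for $\tilde s\leq s$. The $3\times6$ matrix $\p_zY(s,z)$ has a right inverse of norm $O(\Lambda)$.
\end{lemma}

\begin{proof}
A prime denotes the derivative, at fixed $t$, along a one-parameter family of initial points. Let $e^{s_1}=R^{40}$.

$\bullet$\quad\emph{The case $s\leq s_1$.} Set
\[
a_i:=(tp_i+x^ip_0)'=tp_i'+x^ip_0'+p_0(X^i)',\qquad a_0:=x^\mu p_\mu'.
\]
By \eqref{charges}, $\dot p_\mu'=(F_{\p_\mu})'$ and $\dot a_i=(F_{L_i})'$. The variation of the mass shell relation is $\dot x^\mu p_\mu'=(X^i)'F_{\p_i}$. Hence $\dot a_0=(x^\mu F_{\p_\mu})'=(F_S)'$. Expanding the right side, one checks the identity
\[
p_0\,(X^i)'\p_i=a_i\p_i+a_0\p_t-p_i'L_i-p_0'S,
\]
which is the analogue of \cite[Lemma 2.1]{W}. It gives
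\[
|(F_Z)'|\lesssim\Big(|\p_{\mathbf p}F_Z|+|p_0|^{-1}\sum_{\tilde Z}|\tilde ZF_Z|\Big)|\mathbf p'|+|p_0|^{-1}|\p F_Z|\,|a|,
\]
where $\tilde Z$ and $\p$ act at fixed $\mathbf p$.

For every $Z$, the coefficient of $|\mathbf p'|$ is $O(\epsilon\jt^{2/3}\Theta)$ by \eqref{g0}. The coefficient of $|a|$ is $O(\epsilon\Theta)$, by \eqref{g1} for the terms linear in $h$ and by \eqref{g2} for the others.

If $Z=\p_\mu$, both bounds improve by the factor $\jt^{-2/3}$. For the coefficient of $|a|$, this is \eqref{g2}. For the coefficient of $|\mathbf p'|$, note that
\[
|\p_{\mathbf p}F_{\p_\mu}|\lesssim|\p h(n,\cdot)|+p_0^{-2}|\p h|,\qquad(\tilde Z\p_\mu h)(n,n)=\p_\mu h_{\tilde Z}(n,n)+O(|\p h(n,\cdot)|),
\]
so that \eqref{g1} applies to all linear terms, and \eqref{g2} to the others.

Therefore $\mathcal A:=|\mathbf p'|+\jt^{-2/3}|a|$ satisfies $|\dot{\mathcal A}|\leq(C\epsilon\Theta+\jt^{-1})\mathcal A$. By Lemma \ref{geo}, $\mathcal A$ changes by a factor at most $CR^{40}$ on $s\leq s_1$, in either time direction. On this interval $\tau\lesssim R^{40}$, $1\lesssim|p_0|\lesssim R$, and $|p_0'|\lesssim|P'|+R|X'|$. The definitions of $a$ and $\Phi$ then give
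\[
R^{-41}\mathcal A\lesssim|X'|+|P'|\lesssim R^{40}\mathcal A,\qquad|\Phi'|\lesssim|X'|+|P'|\lesssim R^{40}|\Phi'| .
\]
We conclude that
\begin{equation}\label{early}
|\Phi'(s)|+|z'|\lesssim\Lambda|\Phi'(\tilde s)|\qquad\text{for all }s,\tilde s\leq s_1 .
\end{equation}

$\bullet$\quad\emph{The case $s\geq s_1$.} The linear part of \eqref{ode} generates the semigroup $(Y,V)\mapsto(V+e^{-s}(Y-V),V)$. It is bounded and fixes each vector $(\xi,\xi)$. By \eqref{sigma}, $\int_{s\geq s_1}|\p_{y,V}\F|\,ds\lesssim\epsilon R^{17-40\kappa}\leq\epsilon$. So for $s_1\leq\tilde s\leq s$ the linearized propagator differs from the semigroup by $O(\epsilon)$. With \eqref{early}, this proves the first claim.

Given $s$ and $\xi\in\R^3$, take the solution with $\Phi'(\min(s,s_1))=(\xi,\xi)$. Its initial variation $z'$ is linear in $\xi$, and $|z'|\lesssim\Lambda|\xi|$ by \eqref{early}. Moreover $|\p_zY(s,z)z'-\xi|\leq|\xi|/2$. This proves the second claim.
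\end{proof}

\section{Estimate for the Vlasov part}\label{vlasov}

This section proves the following proposition.

\begin{proposition}\label{matter}
Under the bootstrap assumption \eqref{BA}, for $|I|\leq10$ and $t\in[0,T]$,
\[
\|Z^I\T\|_{L^2}\lesssim\epsilon_0\jt^{-1+\delta_I},\qquad\|w_1^{1/2}Z^I\T\|_{L^2}\lesssim\epsilon_0\jt^{-3/2}.
\]
For $|I|\leq7$ we also have $|Z^I\T|\lesssim\epsilon_0\jt^{-3}$.
\end{proposition}

\subsection{Dispersion and regularity of the flow}

On the ball $B:=\{|z|\leq2R\}$ we use the supremum norm $\|\cdot\|_\infty$ and the norm $\|u\|_*:=\Lambda^{-10}\|u\|_{L^2(B)}$. Note that $\|u\|_*\lesssim\|u\|_\infty$.

\begin{lemma}\label{disp}
For every $s$ and every function $\phi$ on $\R^3$, $\|\phi(Y(s,\cdot))\|_*\lesssim\|\phi\|_{L^2}$.
\end{lemma}

\begin{proof}
Lemma \ref{jacobi} gives $|\p_z\Phi|\lesssim\Lambda$ for $|z|\leq3R$. By \eqref{sigma}, $\p_z^2\Phi$ solves the linearized equation with data $O(1)$ and source $O(\Lambda^3e^{-\kappa s})$. Hence $|\p_z^2\Phi|\lesssim\Lambda^4$.

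Cover $B$ by $O(R^6\rho^{-6})$ balls of radius $\rho=c\Lambda^{-5}$, with $c$ small. At the center of such a ball, Lemma \ref{jacobi} provides a three dimensional subspace on which $|\p_zY\,\zeta|\gtrsim\Lambda^{-1}|\zeta|$. On the ball, $\p_zY$ varies by $O(c\Lambda^{-1})$. So on each slice of the ball parallel to this subspace, $Y$ is injective with Jacobian $\gtrsim\Lambda^{-3}$. Changing variables on the slices, and integrating in the other three directions, we get
\[
\int_B|\phi(Y)|^2\,dz\lesssim R^6\rho^{-6}\cdot\rho^3\Lambda^3\|\phi\|_{L^2}^2\lesssim\Lambda^{20}\|\phi\|_{L^2}^2.\qedhere
\]
\end{proof}

Let $D$ denote $\p_s$ or $\p_z$. For $n\in\{9,10\}$ and $A=A(s)>0$, we write $u\in\OO_n(A)$ if, for every $s$,
\[
\|D^ku\|_\infty\lesssim A\Lambda^{10k}\quad(k\leq n-2),\qquad\|D^ku\|_*\lesssim A\Lambda^{10k}\quad(k\leq n).
\]
When $n$ derivatives fall on a product, at most one factor receives more than $n-2$. Hence
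\begin{equation}\label{algebra}
\OO_n(A)\,\OO_n(A')\subset\OO_n(AA'),\qquad\OO_{10}(A)\subset\OO_9(A),\qquad D\,\OO_{10}(A)\subset\OO_9(\Lambda^{10}A).
\end{equation}

\begin{lemma}\label{reg}
The functions $\p_sY$, $M(P)$ and $\psi(h(t,X),P)$ belong to $\OO_{10}(\Lambda)$, and
\[
\Psi:=V-Y\in\OO_{10}(\Lambda e^{-\kappa s}).
\]
There are vector fields $W_1,W_2,W_3$ in $z$, with coefficients in $\OO_9(\Lambda^3)$, such that $W_iY^j=\delta_i^j$.
\end{lemma}

\begin{proof}
In this proof, a bound on a $k$-th derivative of $\Phi$ or $\sigma$ is meant in $\|\cdot\|_\infty$ if $k\leq8$, and in $\|\cdot\|_*$ if $k=9,10$. With this convention, \eqref{sigma} holds at $(s,\Phi)$ for all $k\leq10$. Indeed, at most one factor in \eqref{terms} has $j_i\geq10$, and it is controlled by \eqref{hs} and Lemma \ref{disp}. Note that $R^{8k+9}\leq\Lambda$.

We prove by induction that
\begin{equation}\label{Dk}
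D^k\Phi=O(\Lambda^{3k-2}),\qquad1\leq k\leq10 .
\end{equation}
By the chain rule, $D^k[\sigma(s,\Phi)]$ is a sum of terms
\[
(\p_{s,y,V}^j\sigma)(s,\Phi)\,D^{k_1}(s,\Phi)\cdots D^{k_j}(s,\Phi),\qquad k_i\geq1,\quad k_1+\dots+k_j=k .
\]
At most one of $j,k_1,\dots,k_j$ exceeds eight. If \eqref{Dk} is known at the orders $k_i$, such a term is $O(\Lambda^{3k+1-2j})$, with an extra factor $e^{-\kappa s}$ when $\sigma=\F$.

Now $\p_z^k\Phi$ solves the linearized equation with data $O(1)$. Its source consists of the terms with $\sigma=\F$ and $j\geq2$, so it is $O(\Lambda^{3k-3}e^{-\kappa s})$. Lemma \ref{jacobi} and Duhamel's formula give \eqref{Dk} for $\p_z^k\Phi$. If $D^k$ contains $\p_s$, then \eqref{Dk} follows by applying $D^{k-1}$ to \eqref{ode}, using $|\Phi|\lesssim R$ when $k=1$.

It follows that $\Phi$ and $\sigma(s,\Phi)$ lie in $\OO_{10}(\Lambda)$, and that $\F(s,\Phi)\in\OO_{10}(\Lambda e^{-\kappa s})$. By \eqref{ode}, $\p_sY\in\OO_{10}(\Lambda)$ and
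\[
\p_s\Psi+\Psi=(\F_2-\F_1)(s,\Phi).
\]
Since $\kappa<1$, integrating this equation bounds the $z$-derivatives of $\Psi$ as claimed. The equation itself then bounds the mixed derivatives.

Finally, let $E=\p_zY$, and let $W_i$ be the columns of $E^{\mathsf T}(EE^{\mathsf T})^{-1}$. By Lemma \ref{jacobi}, $|(EE^{\mathsf T})^{-1}|\lesssim\Lambda^2$. By \eqref{Dk} and the Leibniz rule, $D^kE=O(\Lambda^{3k+1})$, $D^k(EE^{\mathsf T})^{-1}=O(\Lambda^{7k+2})$ and $D^kW_i=O(\Lambda^{7k+3})$. These bounds hold in $\|\cdot\|_\infty$ for $k\leq7$ and in $\|\cdot\|_*$ for $k\leq9$.
\end{proof}

\subsection{Derivatives of a push-forward}

For $u(s,z)$ supported in $B$, define $\varrho[u](s,y)$ by
\[
\int\varrho[u](s,y)\phi(y)\,dy=\int u(s,z)\phi(Y(s,z))\,dz\qquad\text{for all test functions }\phi .
\]

\begin{lemma}\label{push}
If $u\in\OO_{10}(A)$ is supported in $B$, then
\[
\sum_{k\leq9}\|\p_{s,y}^k\varrho[u]\|_{L^2_y}+e^{-(1-\kappa)s}\|\p_{s,y}^{10}\varrho[u]\|_{L^2_y}\lesssim\Lambda^{170}A .
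\]
\end{lemma}

\begin{proof}
By Lemma \ref{disp} and duality, $\|\varrho[u]\|_{L^2_y}\lesssim\Lambda^{20}\|u\|_*$. Since $(\p_i\phi)(Y)=W_i(\phi(Y))$, integration by parts in $z$ gives the first of the formulas
\begin{equation}\label{ibp}
\p_{y^i}\varrho[u]=\varrho[\operatorname{div}_z(uW_i)],\qquad\p_s\varrho[u]=\varrho[\p_su]-\p_{y^i}\varrho[u\,\p_sY^i].
\end{equation}
The second follows by differentiating the definition. By iteration, $\p_{s,y}^k\varrho[u]=\varrho[u_k]$. Here $u_k$ is a sum of products of $u$, at most $k$ coefficients of the $W_i$, and at most $k$ components of $\p_sY$, with $k$ derivatives distributed among these factors. Lemma \ref{reg} thus gives
\begin{equation}\label{nine}
\|\p_{s,y}^k\varrho[u]\|_{L^2_y}\lesssim\Lambda^{20+14k}A\leq\Lambda^{146}A\qquad\text{for }k\leq9,\quad u\in\OO_9(A).
\end{equation}

For the tenth derivative, we use that the flow $z\mapsto(X,P)$ preserves the Poisson bracket $\{a,b\}=\p_pa\cdot\p_xb-\p_xa\cdot\p_pb$. Thus $\{Y^k,Y^j\}=0$ and
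\[
\{\Psi^k,Y^j\}=\{V^k,Y^j\}=e^{-s}(M^{-1})^{kj}.
\]
So the fields $e^sM_{ik}\{\Psi^k,\cdot\}$ may replace $W_i$ in \eqref{ibp}. Hamiltonian vector fields are divergence free, and therefore
\[
\p_{y^i}\varrho[u]=\varrho\big[e^s\{\Psi^k,M_{ik}u\}\big],\qquad\p_s\varrho[u]=\varrho\big[\p_su-e^s\{\Psi^k,M_{ik}u\,\p_sY^i\}\big].
\]
Only first derivatives of $\Psi$ appear here. By Lemma \ref{reg} and \eqref{algebra}, both arguments of $\varrho$ belong to $\OO_9(\Lambda^{23}e^{(1-\kappa)s}A)$. We conclude by applying \eqref{nine} to them.
\end{proof}

\subsection{Proof of Proposition \ref{matter}}

Use a smooth dyadic partition of unity to write $f_0=\sum_Rf_{0,R}$, where $R=1,2,4,\dots$ and $f_{0,R}$ is supported in $|z|<2R$. By \eqref{data} and Sobolev embedding on unit balls of $\R^6$, $\|f_{0,R}\|_{C^{10}}\lesssim\epsilon_0R^{-10^5}$.

For the given metric, $\T$ is linear in $f_0$, so $\T=\sum_R\T_R$. The flow \eqref{ham} preserves volume, and hence
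\[
\T_R=e^{-3s}\varrho[u],\qquad u=\psi(h(t,X),P)f_{0,R}(z)\in\OO_{10}(\epsilon_0\Lambda R^{-10^5}).
\]
The function $\T_R$ is supported in $\mathcal K_R$, where $|y|\lesssim R$. Since $\p_x=e^{-s}\p_y$ and $\p_t=e^{-s}(\p_s-y\cdot\p_y)$, we have there $\tau^j|\p^j\phi|\lesssim R^{2j}\sum_{i\leq j}|\p_{s,y}^i\phi|$. Also $dx=e^{3s}dy$ and $\Lambda^{171}=R^{34200}$. Lemma \ref{push} and Sobolev embedding in $y$ therefore give
\begin{equation}\label{TR}
\jt^{3}\sum_{j\leq7}\|\tau^j\p^j\T_R\|_{L^\infty}+\jt^{3/2}\sum_{j\leq9}\|\tau^j\p^j\T_R\|_{L^2}+\jt^{1-\delta}\|\tau^{10}\p^{10}\T_R\|_{L^2}\lesssim\epsilon_0R^{-20}.
\end{equation}

If $I$ contains $k$ homogeneous fields, then $|Z^I\phi|\lesssim\sum_{j\leq|I|}\tau^{\min(j,k)}|\p^j\phi|$. For $k\leq9$, \eqref{TR} gives $\|Z^I\T_R\|_{L^2}\lesssim\epsilon_0R^{-20}\jt^{-3/2}$. For $k=10$ it gives $\epsilon_0R^{-20}\jt^{-1+\delta}$, and in this case $\delta_I=\delta$. Summing over $R$ proves the first estimate. The pointwise estimate follows in the same way.

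On the part of $\mathcal K_R$ where $w_1\neq0$, \eqref{region} gives $\tau\lesssim R^6$, so that $w_1^{1/2}\lesssim R^9\jt^{-1}$. The weighted estimate follows after summing over $R$.\qed

\end{document}
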